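# Quasi-steady state reduction for radical chain reactions – A sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when classical quasi-steady state (QSS) reduction is accurate for unbranched chain mechanisms. These are mass action networks, of any size, whose intermediates are created, converted into each other, and destroyed singly or in pairs. Pairwise termination makes the QSS equations nonlinear and may destroy normal hyperbolicity at the limiting parameter value. Assuming that cross termination is not much faster than self termination, we prove that the relative error of the predicted yields has exact order $\min\{1,\varepsilon\}$, uniformly in all rate constants. Here $\varepsilon$ is the turnover rate of the stable species times the longest residence time in any pool of intermediates. The order of $\varepsilon$ can be found without solving the QSS equations, because the QSS concentrations are comparable to monomials with dyadic exponents, which a finite test identifies. It follows that slow initiation alone does not justify the reduction when a closed chain converts stable species. We also settle the case of propanone decomposition, which Goeke, Walcher and Zerz left open.

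## 1 Introduction and overview

The standard treatment of a radical chain reaction sets the rate of change of each radical equal to zero, solves for the radical concentrations, and substitutes them in the remaining equations. This is classical QSS reduction, and chain reactions are the systems for which Bodenstein [3] introduced it. The basic question is for which rate constants it gives the right answer.

Goeke, Walcher and Zerz [12] showed that accuracy on a fixed time interval corresponds to approximate invariance of the QSS variety. They stressed that this is only a minimal requirement, since the reaction itself may be slow. On the slow time scale they justified the reduction for coordinate subspaces, provided that the linearized equation for the intermediates is nondegenerate. Chains that end by recombination violate this hypothesis. For their example of propanone decomposition they therefore added a first order degradation step, and left the original mechanism open.

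In the present paper we answer the question for unbranched mechanisms, under one inequality between termination constants. No small parameter and no scaling is chosen in advance. The rate constants for initiation, propagation and linear termination are arbitrary, and the intermediates may have any number of different time scales and orders of magnitude. We obtain three results.

- The QSS equations have exactly one nonnegative solution, which attracts all solutions of the fast subsystem (Proposition 1).
- The error of the reduction is bounded above and below by constant multiples of $\min\{1,\varepsilon\}$, with an explicit $\varepsilon$. The constants do not depend on the rate constants. This is the Theorem in Subsection 3.3, our main result.
- The QSS concentrations, and hence $\varepsilon$, can be computed up to bounded factors with square roots alone (Proposition 2).

The main difficulty is the induction period. While one radical is still absent, the radicals that it would scavenge can rise far above their QSS values. Section 4 shows that our hypothesis prevents this. Section 5 contains applications, and an example in which the hypothesis fails and the lifetime criterion is false. Some auxiliary proofs are placed in the Appendix.

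## 2 Remarks on QSS reduction for chain reactions

### 2.1 Some history

The idea that radicals must be short-lived on the time scale of the reaction goes back at least to Frank-Kamenetskii [10] and Benson [2]. Turányi, Tomlin and Pilling [18] derived a first order formula for the instantaneous error. Justifications by singular perturbation theory are due to Sayasov and Vasil'eva [17], Bowen, Acrivos and Oppenheim [4], and Vasil'ev, Vol'pert and Khudyaev [19]. These concern a limit in a prescribed scaling, and stability of the fast subsystem has to be assumed or checked.

More recently, Feliu, Lax, Walcher and Wiuf [8] compared QSS and singular perturbation reduction for intermediates that do not react with each other. Eilertsen, Schnell and Walcher [7] proved quantitative error bounds for the Michaelis–Menten system. We know of no earlier estimate for a general class of interacting intermediates that is two-sided and uniform in the rate constants.

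On the algebraic side, fractional reaction orders have been familiar since Rice and Herzfeld [16]. Pantea et al. [14] showed that the QSS equations need not be solvable by root extraction, one example being propanone. Gorban, Radulescu and Zinovyev [13] determined orders of magnitude in linear networks. For nonlinear networks, tropical equilibration yields candidates, some of them spurious, and Radulescu, Vakulenko and Grigoriev [15] proposed to add balances for pools of species. We use this idea and prove that, for our class, pool balances determine the true orders.

### 2.2 Benchmark example: One chain carrier

Consider
$$I\xrightarrow{k_i}2Y,\qquad A+Y\xrightarrow{k_p}Y+\text{product},\qquad 2Y\xrightarrow{k_t}\text{product}.$$
The QSS concentration of $Y$ is $\Psi=\sqrt{k_ic_I/k_t}$, and its lifetime is $1/(2k_t\Psi)$. The stable species $I$ and $A$ are consumed at relative rates $k_i$ and $k_p\Psi$. Multiplying the sum of these rates by the lifetime gives
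$$\varepsilon=\frac12\sqrt{\frac{k_i}{k_tc_I}}+\frac{k_p}{2k_t}.$$
At $k_i=0$ the set $y=0$ is invariant, but $\varepsilon$ does not tend to zero with $k_i$. The induction period and the reaction slow down together. For one carrier this observation is classical, and our aim is to prove its general form.

## 3 Classical QSS for unbranched chain mechanisms

### 3.1 Notation

Inequalities, absolute values, quotients and logarithms of vectors are understood entrywise. We write $\circ$ for the entrywise product, $\|\cdot\|$ for the maximum norm, and $\mathbf 1$ for the vector of ones.

There are stable species with concentrations $x\in\mathbb R^n_{>0}$, and intermediates $Y_1,\dots,Y_m$ with concentrations $y\ge0$. Step $r$ has the rate $w_r(x,y)=k_rx^{\alpha_r}y^{\beta_r}$ with $k_r>0$, and it changes the stable species by $\nu_r\in\mathbb Z^n$. Inert products are not included in $x$; they will be accounted for by the yields of the steps.

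**Definition 1.** The network is an *unbranched chain mechanism* if, after deleting the stable species, every step has one of the following forms.

- *Initiation:* $\emptyset\to$ any combination of intermediates, possibly none.
- *Propagation:* $Y_j\to Y_i$, where $i=j$ is allowed.
- *Linear termination:* $Y_j\to\emptyset$.
- *Self termination* $2Y_i\to\emptyset$, or *cross termination* $Y_i+Y_j\to\emptyset$ with $i\ne j$.

We also require that every intermediate lies on a path of propagation steps, possibly of length zero, from a product of initiation to an intermediate with linear or self termination.

For nonnegative transfer rates $a_{ij}$ (from $j$ to $i\neq j$) and loss rates $\ell_i$, define the compartmental matrix $\mathcal B(a,\ell)$ by
$$(\mathcal B(a,\ell)y)_i=\ell_iy_i+\sum_{j\ne i}(a_{ji}y_i-a_{ij}y_j).$$
The facts we need about such matrices are in Lemma 5 of the Appendix. The reaction equations are
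$$\dot x=f(x,y)=\sum_r\nu_rw_r(x,y),\qquad \dot y=g(x,y)=b-\mathcal B(a,\,d+Qy)\,y. \tag{1}$$
The initiation rates $b_i$, the propagation coefficients $a_{ij}$, the linear termination coefficients $d_i$ and the entries $q_{ij}$ of the symmetric matrix $Q$ are polynomials in $x$ with nonnegative coefficients.

Fix $\kappa\ge1$, and put $q=\max_{i\ne j}q_{ij}$ (with $q=0$ if $m=1$). Our main hypothesis is
$$q\le\kappa\,q_{kk}\quad\text{for all }k. \tag{H}$$
It holds for all rate constants if there is no cross termination. It also holds if all intermediates self terminate and the termination coefficients present have comparable size. Hypothesis (H) implies
$$q_{ij}\le\kappa\sqrt{q_{ii}q_{jj}}\quad\text{for all } i\ne j, \tag{G}$$
a one-sided version of the geometric mean rule of radical kinetics.

Fix also $L\ge1$. Throughout, $c$ and $C$ denote positive constants that depend only on the stoichiometry, on $\kappa$ and on $L$. We write $u\asymp v$ for $cv\le u\le Cv$.

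### 3.2 The QSS reduction procedure

Let $J=D_yg$, and define the compartmental matrix
$$M(x,y)=\mathcal B\big((a_{ij}+q_{ij}y_i)_{ij},\ (d_j+2q_{jj}y_j)_j\big).$$
It is invertible for $y>0$, by Definition 1. From $J=-\mathcal B(a,d+Qy)-\operatorname{diag}(y)Q$ one reads off $J_{jj}=-M_{jj}$ and $|J_{ij}|\le-M_{ij}$ for $i\ne j$. Therefore
$$\dot v=Jv+h\quad\text{implies}\quad \tfrac{d}{dt}|v|\le-M|v|+|h|\quad\text{almost everywhere}. \tag{2}$$
Since $g$ is quadratic in $y$, we also have
$$g(x,y)-g(x,y')=J\big(x,\tfrac12(y+y')\big)(y-y'). \tag{3}$$

**Proposition 1.** *For every $x>0$ and all rate constants, $g(x,\cdot)$ has exactly one nonnegative zero $\Psi(x)$. It is positive, and it attracts every nonnegative solution of $\dot y=g(x,y)$ with $x$ fixed. At this zero, all eigenvalues of $J$ have negative real part and $|J^{-1}|\le M^{-1}$.*

*Proof.* Define $\Lambda$ by $\mathcal B(a,(d_i+q_{ii})_i)\Lambda=(b_i+q_{ii}/4)_i$. Since $y_i^2\ge y_i-1/4$, the box $0\le y\le\Lambda$ is forward invariant. It therefore contains a zero $\Psi$. If $\Psi_i=0$, then $b_i=0$ and all predecessors of $Y_i$ vanish, which leads to a contradiction with Definition 1.

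Let $y(t)\geq 0$ be any solution, and $\delta=y-\Psi$. By (2) and (3),
$$\tfrac d{dt}|\delta|\le-M\big(x,\tfrac12(y+\Psi)\big)|\delta|.$$
Thus $\sum_i|\delta_i|$ is nonincreasing, and the rates of this matrix stay within a bounded factor of those of $M(x,\Psi)$. Lemma 5(c) gives $\int_0^\infty|\delta|\,dt<\infty$, so $\delta\to0$. Finally, (2) gives $|e^{tJ}|\le e^{-tM}$ at $\Psi$, which yields the last assertion. ∎

This is an instance of a known contraction principle for reaction networks; see [1, 6]. In particular $\Psi$ is smooth, and the *QSS-reduced equation*
$$\dot{\bar x}=F(\bar x):=f(\bar x,\Psi(\bar x)) \tag{4}$$
is defined on the whole positive orthant.

### 3.3 Accuracy

Fix an initial state $x^0>0$. From now on, symbols such as $\Psi,b,a,Q,w_r,M$ without an argument denote values at $(x^0,\Psi(x^0))$, and (H) and (G) refer to these values. Put
$$\ell=d+Q\Psi,\qquad B=\mathcal B(a,\ell),\qquad\text{so that}\quad B\Psi=b.$$

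**Definition 2.** Let $\Theta=B^{-1}\Psi$ and $\rho_r=\|\nu_r/x^0\|$. We set
$$\theta_i=\Theta_i/\Psi_i,\qquad \theta=\max_i\theta_i,\qquad \theta^{(r)}=\sum_i\beta_{ri}\theta_i,$$
$$\omega=\sum_r\rho_rw_r,\qquad \varepsilon=\omega\theta,\qquad \varepsilon_*=\sum_r\rho_rw_r\theta^{(r)}\le2\varepsilon.$$

In the language of compartmental analysis, $\theta_i$ is the mean age of $Y_i$, counted from initiation. The number $\omega$ is the turnover rate of the stable species, and we assume $\omega>0$.

Let $\bar x$ solve (4) with $\bar x(0)=x^0$. Let $T$ be a time such that
$$L^{-1}\le\omega T\le L,\qquad \|\log(\bar x/x^0)\|\le L\ \text{ on }[0,T]. \tag{5}$$
By Lemma 2(d) below, $T=1/(L\omega)$ is admissible once $L$ exceeds a bound depending only on the stoichiometry and $\kappa$.

Let $(x,y)$ solve (1) with $x(0)=x^0$ and $0\le y(0)\le\kappa\Psi$. The true and the predicted yield of step $r$ are
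$$\xi_r(t)=\int_0^tw_r(x,y)\,ds,\qquad \bar\xi_r(t)=\int_0^tw_r(\bar x,\Psi(\bar x))\,ds.$$
They determine all stable species and all products. We measure the error by
$$E=\max_r\ \max_{0\le t\le T}\ \frac{|\xi_r(t)-\bar\xi_r(t)|}{\bar\xi_r(T)},$$
with $E=\infty$ if the solution does not exist on $[0,T]$.

**Theorem.** *Consider an unbranched chain mechanism, and let (5) hold. Assume (H) in parts (a)–(c).*

*(a) If $y(0)=0$, then*
$$c\min\{1,\varepsilon\}\le\min\{1,E\}\le C\min\{1,\varepsilon\}.$$
*Thus, along any sequence of rate constants and initial states with $\kappa$ and $L$ fixed, $E\to0$ if and only if $\varepsilon\to0$.*

*(b) If $\varepsilon_*\le c$, then the solution exists on $[0,T]$, and there*
$$\|\log(x/\bar x)\|\le C\varepsilon_*,\qquad |\xi_r-\bar\xi_r|\le C\big(\varepsilon_*+\omega\theta^{(r)}\big)\bar\xi_r(T).$$

*(c) If $\varepsilon\le c$, then for every $i$ and $0\le t\le T$,*
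$$\left|\frac{y_i(t)}{\Psi_i(\bar x(t))}-1\right|\le C\big(e^{-ct/\theta}+\varepsilon\big).$$

*(d) If only (G) holds, but $y(0)=\Psi$ and $\varepsilon\le c$, then $E\le C\varepsilon$.*

The proof is given in Section 4. Part (b) shows that long-lived intermediates of little chemical importance do not spoil the prediction of $x$. Part (c) controls the relative error of each intermediate, however small its concentration.

### 3.4 Computational issues

A *pool* is a nonempty set $S$ of indices of intermediates. For $y>0$ put $y_S=\sum_{i\in S}y_i$ and
$$\operatorname{in}_S(y)=\sum_{i\in S}\Big(b_i+\sum_{j\notin S}a_{ij}y_j\Big),\qquad \operatorname{out}_S(y)=\sum_{i\in S}\Big(d_i+(Qy)_i+\sum_{j\notin S}a_{ji}\Big)y_i.$$
Then $\sum_{i\in S}g_i=\operatorname{in}_S-\operatorname{out}_S$, so $\operatorname{in}_S(\Psi)=\operatorname{out}_S(\Psi)>0$. First we show that $\theta$ is essentially the longest residence time in a pool.

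**Lemma 1.** $\ \theta/m\le\max_S\Psi_S/\operatorname{in}_S(\Psi)\le\theta$.

*Proof.* Summing the equations $B\Theta=\Psi$ over $S$ gives
$$\Psi_S=\sum_{i\in S}\Big(\ell_i+\sum_{j\notin S}a_{ji}\Big)\Psi_i\theta_i-\sum_{i\in S,\,j\notin S}a_{ij}\Psi_j\theta_j.$$
Hence
$$\Big(\min_{i\in S}\theta_i-\max_{j\notin S}\theta_j\Big)\operatorname{in}_S(\Psi)\le\Psi_S\le\theta\operatorname{in}_S(\Psi),$$
where an empty maximum is $0$. For the lower bound, let $S$ consist of the indices above the largest gap among the numbers $0,\theta_1,\dots,\theta_m$. ∎

**Proposition 2.** *Assume (G).*

*(a) (Pool test.) Let $y>0$ and $\Gamma\geq1$ satisfy $\Gamma^{-1}\le\operatorname{in}_S(y)/\operatorname{out}_S(y)\le\Gamma$ for every pool $S$. Then $y\asymp\Psi$, with constants depending only on $m,\kappa,\Gamma$.*

*(b) There is a finite list of vectors, depending only on the stoichiometry, with the following properties. Their entries are monomials in the $k_r$ and $x^0_j$ with exponents in $2^{-m}\mathbb Z$. For all rate constants and initial states satisfying (G), some vector $y$ in the list satisfies $y\asymp\Psi$.*

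*Proof.* Part (a) is proved in Subsection 6.3. For (b), let $S$ be the set of indices for which no monomial has been found yet. Initially $S$ contains all indices.

The largest step rate in $\operatorname{in}_S(\Psi)$ is comparable to a known monomial. By (G), cross termination within $S$ is at most a constant times self termination within $S$. Hence this monomial is comparable to the rate of a step in $\operatorname{out}_S(\Psi)$ that involves only one index $i\in S$. That rate is comparable to a known monomial times $\Psi_i$ or $\Psi_i^2$. Solve for $\Psi_i$ and remove $i$ from $S$. Each of the $m$ rounds involves finitely many choices and at most one square root. ∎

The vector in (b) passes the pool test with $\Gamma=C$. For any vector $y$ that passes it, Lemma 1 gives
$$\varepsilon\asymp\Big(\sum_r\rho_rw_r(x^0,y)\Big)\cdot\max_S\frac{y_S}{\operatorname{in}_S(y)}. \tag{6}$$
Thus the obstruction in [14] does not prevent us from deciding validity. Part (b) also explains why the orders in such rate laws are dyadic fractions.

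### 3.5 Scope of the results

Chain branching, and reactions between two intermediates that produce an intermediate, are not covered. Neither are persistent radicals [9], for which (G) fails. Stable reactants must have positive initial concentration. The constants grow quickly with $m$, $\kappa$ and $L$, and are not intended for numerical use.

The rate $\omega$ counts forward and backward steps separately. If these nearly cancel, then (4) evolves on a time scale longer than $1/\omega$. The bound for $x$ in part (b) remains true on that longer scale, as noted in its proof. Necessity of $\varepsilon\to0$ is asserted only for $T\asymp1/\omega$.

## 4 The induction period and the slow phase

### 4.1 Estimates at the quasi-steady state

Put $p=\Psi\circ Q\Psi$, the vector of quadratic termination fluxes.

**Lemma 2.**

*(a) One has $(B^{-1})_{jk}\le\Psi_j/\max\{\ell_j\Psi_j,\ell_k\Psi_k\}$, with $1/0=\infty$. Consequently*
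$$B^{-1}p\le B^{-1}(\ell\circ\Psi)\le m\Psi,\qquad \Theta_j\le m/\min_kq_{kk}.$$
*In particular, (H) implies $q\Theta_j\le m\kappa$.*

*(b) Under (G), if $h\ge0$ and $B^{-1}h\le\Psi$, then $M^{-1}h\le C\Psi$.*

*(c) Under (H), $M^{-1}\Psi\le C\Theta$.*

*(d) Under (G), the derivative of $\log\Psi(x)$ with respect to $\log x$ is bounded by $C$ on the box $\|\log(x/x^0)\|\le L$.*

*Proof.* (a) Lemma 5(a) gives $\ell_j(B^{-1})_{jk}\le1$. The derivative of $(B^{-1}b)_j$ with respect to $\ell_k$ is $-(B^{-1})_{jk}\Psi_k$, so Lemma 5(b) gives $\ell_k\Psi_k(B^{-1})_{jk}\le\Psi_j$. The bound for $\Theta_j$ follows from $\ell_k\Psi_k\ge q_{kk}\Psi_k^2$ and $\Psi_j\Psi_k\le\max\{\Psi_j,\Psi_k\}^2$.

Parts (b) and (c) are proved in Subsection 6.2.

(d) On the box, (G) holds with another constant, so it suffices to work at $x^0$. Differentiate $\Psi=\mathcal B(a,d+Q\Psi)^{-1}b$ with respect to $\log x_j$:
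$$\Psi'=\zeta-B^{-1}(\Psi\circ Q\Psi').$$
Here $\zeta$ comes from the variation of $a,b,d,Q$, and $|\zeta|\le C\Psi$ by Lemma 5(b). Rearranging gives $J(\Psi'-\zeta)=\Psi\circ Q\zeta$. By Proposition 1 and parts (a) and (b), $|\Psi'-\zeta|\le CM^{-1}p\le C\Psi$. ∎

### 4.2 No overshoot

Along a solution of (1), let $V(t)=\int_0^t\|\dot x/x\|\,ds$. We write $a(t)$, $b(t)$ and so on for the coefficients at $x(t)$. Their logarithmic derivatives are bounded by $C\dot V$. So as long as $V\le L$, they are comparable to their initial values. The next two lemmas hold on any time interval $[0,T']$, whatever its length.

**Lemma 3.** *Assume (H), $0\le y(0)\le\kappa\Psi$ and $V(T')\le L$. Then $y\le C\Psi$ on $[0,T']$.*

*Proof.* Number the intermediates so that $\Psi_1\ge\dots\ge\Psi_m$. For $q>0$ we prove the following statements in the order $U_1,D_1,U_2,D_2,\dots,U_m$.

- $U_l$: $\ y_k\le C(\Psi_k+\Psi_l)$ on $[0,T']$, for all $k$.
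- $D_l$: There is a constant $c_l>0$ such that the set of times with $y_l<c_l\Psi_l$ has measure at most $C/(q\Psi_l)$.

Statement $U_m$ is the assertion. Fix $l$ and put $\lambda=q\Psi_l$.

*Step 1: $D_1,\dots,D_{l-1}$ imply $U_l$.* Let $\sigma(t)$ be the sum of $q\Psi_j$ over those $j<l$ for which $y_j(t)<c_j\Psi_j$. Then $\int\sigma\,dt\le C$, and
$$\sum_{j\ne i}q_{ij}(t)y_j\ge c\sum_{j<l,\ j\ne i}q_{ij}\Psi_j-\sigma.$$
Use $q_{ii}\ge\frac12(q_{ii}+q/\kappa)$, and $y_i^2\ge2sy_i-s^2$ with $s=\Psi_i$ and with $s=\Psi_l$. This gives
$$q_{ii}y_i^2\ge(q_{ii}\Psi_i+\lambda/\kappa)\,y_i-\tfrac12\big(q_{ii}\Psi_i^2+\lambda\Psi_l/\kappa\big).$$
The terms $q_{ij}\Psi_j$ of $\ell_i$ with $j\ge l$, $j\neq i$ add up to at most $m\lambda$. Hence, for a small constant $\gamma>0$,
$$\dot y\le h(t)-\mathcal B\big(a(t),\gamma(\ell+\lambda\mathbf 1)\big)y+\sigma y,\qquad h(t)=b(t)+C(\ell\circ\Psi+\lambda\Psi_l\mathbf 1). \tag{7}$$

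Let $\Lambda(t)=\mathcal B(a(t),\gamma(\ell+\lambda\mathbf 1))^{-1}h(t)$. By Lemmas 5(a), 5(b) and 2(a), the part of $\Lambda$ due to $b(t)+C\ell\circ\Psi$ is at most $C\Psi$. All loss rates are at least $\gamma\lambda$, so the entries of the remaining part add up to at most $C\Psi_l$. Thus $\Lambda\le C(\Psi+\Psi_l\mathbf 1)$.

Next, $\lambda\Psi_i\le\lambda\Psi_l$ if $\Psi_i\le\Psi_l$, and $\lambda\Psi_i\le\kappa\ell_i\Psi_i$ otherwise. Therefore $(B+\lambda I)\Psi\le Ch(0)$, which gives $\Lambda(0)\ge c\Psi$. Finally $|\dot\Lambda|\le C\dot V\Lambda$ by Lemma 5(b). For large constants, the function
$$C\Lambda(t)\exp\Big(CV(t)+\int_0^t\sigma\,ds\Big)$$
is thus a supersolution of the cooperative linear inequality (7), and it dominates $y$ at $t=0$. This proves $U_l$.

If $q=0$, the same argument with $l=1$ has $\lambda=\sigma=0$ and proves the lemma directly.

*Step 2: $U_l$ implies $D_l$.* By $U_l$ there is a constant $\Gamma\ge1$ such that
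$$d_i(t)+(Q(t)y)_i\le\Gamma(\ell_i+\lambda)\quad\text{whenever } y_i\le\Psi_i. \tag{8}$$
Put $\widetilde B(t)=\mathcal B(a(t),\Gamma(\ell+\lambda\mathbf 1))$, and now let $\Lambda(t)=\widetilde B(t)^{-1}b(t)$. Then $\Lambda\le C\Psi$.

For $\lambda'=\lambda/(2m\kappa)$ we have
$$(B+\lambda'I)^{-1}b=\Psi-\lambda'(B+\lambda'I)^{-1}\Psi\ge\Psi-\lambda'\Theta.$$
By Lemma 2(a), the $l$-th entry on the right is at least $\Psi_l/2$. Lemma 5(b) then gives $\Lambda_l(t)\ge c\Psi_l$.

Choose constants so that $\Lambda^-=ce^{-CV}\Lambda$ is nonincreasing in $t$ and satisfies $\Lambda^-\le\Psi$ and $\widetilde B(t)\Lambda^-\le b(t)$. Let $z$ be the positive part of $\Lambda^--y$. If $z_i>0$, then $y_i<\Psi_i$, and (8) gives $\dot y_i\ge b_i(t)-(\widetilde B(t)y)_i$. It follows that $\dot z\le-\widetilde B(t)z$ almost everywhere. By Lemma 5(c),
$$\int_0^{T'}z\,dt\le C(B+\lambda I)^{-1}\Psi\le C\Theta.$$
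Choose $c_l$ with $\Lambda^-_l\ge2c_l\Psi_l$. At all times with $y_l<c_l\Psi_l$ we have $z_l\ge c_l\Psi_l$. These times therefore have measure at most $C\Theta_l/\Psi_l\le C/(q\Psi_l)$. ∎

**Lemma 4.** *Under the hypotheses of Lemma 3, $\delta=y-\Psi(x)$ satisfies*
$$\int_0^{T'}|\delta|\,dt\le C\Theta,\qquad \int_0^{T'}|w_r(x,y)-w_r(x,\Psi(x))|\,dt\le Cw_r\theta^{(r)}.$$

*Proof.* By (2), (3) and Lemma 2(d),
$$\tfrac d{dt}|\delta|\le-M\big(x,\tfrac12(y+\Psi(x))\big)|\delta|+C\dot V\Psi.$$
Lemma 3 gives $y+\Psi(x)\asymp\Psi$, so the rates of this matrix are comparable to those of $M$. Lemmas 5(c) and 2(c) yield $\int|\delta|\,dt\le CM^{-1}\Psi\le C\Theta$. The second bound follows from
$$|w_r(x,y)-w_r(x,\Psi(x))|\le Cw_r\sum_i\beta_{ri}|\delta_i|/\Psi_i.$$
∎

### 4.3 Proof of the Theorem

We apply the preceding lemmas with $L$ replaced by larger constants where necessary.

*Part (b).* In logarithmic coordinates, the reduced vector field is $\Phi=F(x)/x$. On the box $\|\log(x/x^0)\|\le L+1$, Lemma 2(d) shows that $w_r(x,\Psi(x))\asymp w_r$, and that $\Phi$ and its derivative with respect to $\log x$ are bounded by $C\omega$. By (5), they are bounded by $C_0/T$ for a constant $C_0$. This is the only use of $\omega T\le L$ in the estimate for $x$.

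Along the true solution,
$$\tfrac d{dt}\log x=\Phi+e(t),\qquad e=\big(f(x,y)-F(x)\big)/x.$$
Let $[0,T']\subseteq[0,T]$ be the maximal interval on which $\|\log(x/\bar x)\|\le1$ and $V\le C_0+1$. By Lemma 3 the solution is bounded there, and Lemma 4 gives $\int_0^{T'}\|e\|\,dt\le C\varepsilon_*$. Hence $V(T')\le C_0+C\varepsilon_*$, and Gronwall's inequality gives $\|\log(x/\bar x)\|\le C\varepsilon_*$. For small $\varepsilon_*$ both defining inequalities are strict at $T'$, so $T'=T$.

Lemmas 4 and 2(d) now yield
$$|\xi_r-\bar\xi_r|\le Cw_r\big(\theta^{(r)}+T\varepsilon_*\big).$$
Since $\bar\xi_r(T)\asymp w_rT\asymp w_r/\omega$, part (b) follows.

*Part (a).* The upper bound follows from (b) if $\varepsilon\le c$, and it is trivial otherwise.

For the lower bound, note that $y\le C\Psi$ and $\dot V\le C\omega$ as long as $V\le1$. These bounds therefore hold on an interval $[0,c/\omega]$. By Lemma 1 there is a pool with $\operatorname{in}_S(\Psi)\le m\Psi_S/\theta$. On the interval, $\dot y_S\le C\operatorname{in}_S(\Psi)$, and $y_S(0)=0$. For the index $i\in S$ with largest $\Psi_i$ we obtain
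$$y_i(t)\le C(t/\theta)\Psi_i.$$
Some step $r$ has $Y_i$ as a reactant. For this step $w_r(x,y)\le C(t/\theta)w_r$, whereas $w_r(\bar x,\Psi(\bar x))\ge cw_r$. At the time $t_1=c\min\{\theta,1/\omega\}\le T$, with $c$ small, we get $\bar\xi_r(t_1)-\xi_r(t_1)\ge ct_1w_r$. Division by $\bar\xi_r(T)\le Cw_r/\omega$ gives $E\ge c\min\{1,\varepsilon\}$.

*Part (c).* By (b) and Lemma 3, $x$ stays in the box and $\dot V\le C\omega$. Let $\Psi(t),M(t),J(t),p(t)$ denote values at $(x(t),\Psi(x(t)))$, and put
$$v(t)=M(t)^{-1}\big(b(t)+p(t)+\Psi(t)/\theta\big).$$
From $M(t)\Psi(t)\le b(t)+p(t)$ we get $v\ge\Psi(t)$. Lemmas 2 and 5(b) give $v\le C_1\Psi(t)$ and $|\dot v|\le C\omega v$. The deviation $\delta=y-\Psi(t)$ satisfies
$$\dot\delta=J(t)\delta-\delta\circ Q(t)\delta-\dot\Psi(t).$$
For $t\ge t_0$ consider
$$\gamma(t)=\frac{1}{2C_1^2}\,e^{-(t-t_0)/(2C_1\theta)}+C_2\varepsilon,$$
where $\varepsilon$ is so small that $\gamma\le C_1^{-2}$. Suppose that at some time $|\delta|\le\gamma v$, with equality in entry $i$. Then
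$$\tfrac d{dt}|\delta_i|\le-\gamma\,(M(t)v)_i+\gamma^2C_1^2p_i(t)+C\omega\Psi_i(t)\le\Big(-\frac\gamma\theta+C\omega\Big)\Psi_i(t),$$
while
$$\tfrac d{dt}(\gamma v_i)\ge\Big(-\frac{\gamma}{2\theta}-C\omega\Big)\Psi_i(t).$$
We have $\gamma/\theta\ge C_2\omega$. For large $C_2$ the first derivative is therefore strictly smaller than the second, and the inequality $|\delta|<\gamma v$ persists once it holds at $t_0$.

By Lemma 4 there is a time $t_0\le C\theta\le T$ with $|\delta(t_0)|\le\Psi(t_0)/(2C_1^2)$. Before $t_0$ we have $|\delta|\le C\Psi$. Altogether $|\delta|\le C(e^{-ct/\theta}+\varepsilon)\Psi(t)$. Replacing $\Psi(x)$ by $\Psi(\bar x)$ adds a relative error of at most $C\varepsilon$.

*Part (d).* Consider the maximal interval on which $\|\log(x/\bar x)\|\le1$ and $|\delta|\le\Psi(t)$. There $\dot V\le C\omega$. The barrier argument above uses only (G), and it applies with $t_0=0$ and $\gamma=C_2\varepsilon$. Hence $|\delta|\le C\varepsilon\Psi(t)$ and $\|e\|\le C\omega\varepsilon$. Gronwall's inequality shows that the interval is all of $[0,T]$ and that $\|\log(x/\bar x)\|\le C\varepsilon$. Each true rate thus differs from the predicted one by at most $C\varepsilon w_r$, and $E\le C\varepsilon$. ∎

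## 5 Examples and applications

### 5.1 Fast termination

The condition found in Subsection 2.2 is sufficient for every mechanism in which all intermediates self terminate. Let $k_t=\min_kq_{kk}>0$. Let $k_p$ be the maximum of $\rho_rk_r(x^0)^{\alpha_r}$ over the propagation steps.

**Corollary 1.** *Assume (H) and (5). If*
$$\eta=\frac{k_p}{k_t}+\frac1{\min_jx^0_j}\sqrt{\frac{\sum_ib_i}{k_t}}\le c,$$
*then $\|\log(x/\bar x)\|\le C\eta$ on $[0,T]$.*

*Proof.* We show $\varepsilon_*\le C\eta$. A propagation step with reactant $Y_i$ contributes at most $k_p\Theta_i\le mk_p/k_t$. For a termination step with reactant $Y_i$, Lemma 5(a) gives
$$w_r\theta_i\le\ell_i\Theta_i\le\sum_k\Psi_k.$$
Finally, $k_t\sum_k\Psi_k^2\le\sum_ib_i$ by the balance for the pool of all intermediates. ∎

### 5.2 Slow initiation

Multiply the rate constants of all initiation steps by $\mu\to0$. Keep $x^0$ and the other rate constants fixed, with (H) satisfied; in this subsection constants may depend on them. At $\mu=0$ the subspace $y=0$ is invariant, as required in [12].

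A *closed chain* is a set of intermediates that is strongly connected by propagation steps, is left by no propagation step, and has no linear termination.

**Corollary 2.** *Let $y(0)=0$. If there is no closed chain, then $E\le C\mu$ for small $\mu$. If some propagation step within a closed chain changes a stable species, then $E$ is bounded away from zero as $\mu\to0$.*

*Proof.* Put $y_i=\sqrt\mu$ on closed chains and $y_i=\mu$ elsewhere. If a pool splits a closed chain, then its inflow and outflow have order $\sqrt\mu$. Every other pool has inflow of order $\mu$. Its outflow has the same order: either it contains a closed chain, which must have a self termination step, or it has a first order exit. So $y$ passes the pool test.

Without closed chains, (6) gives $\varepsilon\le C\mu$. In the second case $\theta\ge c/\sqrt\mu$ and $\omega\ge c\sqrt\mu$, so $\varepsilon\ge c$. Now apply part (a) of the Theorem. ∎

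Closed chains exist exactly when $\mathcal B(a,d)$ is singular. The failure of the rank condition in [12] therefore signals an actual failure of the reduction in this limit, whenever such a chain converts stable species.

### 5.3 Decomposition of propanone

We take the mechanism from [14], as in Subsection 5.5 of [12] but without the additional step. The radicals $X,Y,Z$ there are our $Y_1,Y_2,Y_3$. Omitting inert products, the steps are
$$A\underset{k_{-1}}{\overset{k_1}{\rightleftharpoons}}Y_1+Y_2,\qquad Y_1\xrightarrow{k_2}Y_2,\qquad A+Y_2\xrightarrow{k_3}Y_3,\qquad Y_3\xrightarrow{k_7}Y_2,$$
$$2Y_1\xrightarrow{k_8}\emptyset,\qquad2Y_2\xrightarrow{k_4}\emptyset,\qquad Y_2+Y_3\xrightarrow{k_5}\emptyset,\qquad2Y_3\xrightarrow{k_6}\emptyset.$$
Assume that $k_{-1},k_4,k_5,k_6,k_8$ lie within a fixed factor of a number $k_t$. The remaining constants and the initial concentration $A_0$ of $A$ are arbitrary. With $R=\sqrt{k_1A_0/k_t}$ and $\lambda=k_tR$, put
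$$y_1=\frac{k_1A_0}{k_2+\lambda},\qquad y_2=\frac{R\,(k_7+\lambda)}{k_3A_0+k_7+\lambda},\qquad y_3=R-y_2.$$
This vector passes the pool test. Indeed, inflow and outflow both have the following orders.

| Pool | Order of inflow and outflow |
|---|---|
| $\{1\}$, $\{2,3\}$, $\{1,2,3\}$ | $k_1A_0=\lambda R$ |
| $\{3\}$ | $k_3A_0y_2=(k_7+\lambda)y_3$ |
| $\{2\}$, $\{1,2\}$, $\{1,3\}$ | $\lambda R+k_7y_3$ |

Hence $\theta\asymp1/\lambda$ and $\omega\asymp k_1+k_3y_2$, which gives
$$\varepsilon\asymp\sqrt{\frac{k_1}{k_tA_0}}+\frac{\min\{k_3A_0,\,k_7\}}{k_tA_0}.$$
The reduction is therefore valid, in the sense of part (a), if and only if both $k_1$ and $\min\{k_3A_0,k_7\}$ are small compared with $k_tA_0$. The value of $k_2$ is irrelevant.

In the limit $k_1\to0$ with the other constants fixed, the reduction fails. The step added in [12] changes this conclusion because it removes the closed chain $\{Y_2,Y_3\}$.

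The failure is visible in the concentration $c_A$ itself. For $y(0)=0$, the sum $c_A+y_1(t)$ is nonincreasing, so the total radical concentration is at most $2k_1A_0t$. Consequently
$$\log(c_A/A_0)\ge-k_1t-k_1k_3A_0t^2.$$
The reduced solution satisfies $\frac d{dt}\log\bar c_A\le-k_3\Psi_2(\bar c_A)\le-c\sqrt{k_1}$ as long as $\bar c_A\ge A_0/2$. At $t=s/\sqrt{k_1}$, with $s$ small and fixed, the two solutions differ by an amount that does not tend to zero.

### 5.4 The geometric mean rule is not sufficient

We show that (G) cannot replace (H) in part (a). Let $N$ be large and consider
$$\dot y_1=1-y_1(y_1+Ny_2),\qquad \dot y_2=N^{-1}-Ny_2(y_1+Ny_2),\qquad y(0)=0.$$
Here $q_{12}^2=q_{11}q_{22}$ exactly. With $z=N^2y_2$, the QSS values of $y_1$ and $z$ are both $z^*=(1+1/N)^{-1/2}$, and $\theta\le1$.

Add a propagation step $A+Y_2\to Y_2$, with rate constant chosen so that $\dot c_A=-\omega c_Az/z^*$ and $\omega=1/\log N$. Then $\varepsilon\to0$ as $N\to\infty$.

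Since $y_1\le t$, we have $\dot z\ge N-Ntz-z^2$. At $z=\varphi(t):=\min\{Nt/4,\,1/(4t)\}$ the right-hand side is at least $11N/16$, which exceeds $\dot\varphi$. Hence $z\ge\varphi$ and $\int_0^1z\,dt\ge\frac18\log N$. It follows that
$$\log\frac{c_A(1)}{c_A(0)}\le-\frac18,\qquad\text{whereas}\qquad\log\frac{\bar c_A(1)}{c_A(0)}=-\frac1{\log N}\to0.$$
All lifetimes are short, but the carrier $Y_2$ converts a fixed fraction of $A$ before its scavenger $Y_1$ has built up. By part (d), this does not happen for initial values on the QSS variety. We do not know a sharp algebraic criterion for $y(0)=0$ under (G) alone.

## 6 Appendix

### 6.1 Some facts about compartmental matrices

We refer to the $a_{ij}$ and the $\ell_i$ together as the rates of $\mathcal B(a,\ell)$.

**Lemma 5.** *Let $\mathcal B=\mathcal B(a,\ell)$. Suppose that from each index, a path of positive transfer rates leads to an index with positive loss rate. Then $\mathcal B$ is invertible, $\mathcal B^{-1}\ge0$, and the following hold.*

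*(a) One has $\ell^{\rm tr}\mathcal B^{-1}=\mathbf 1^{\rm tr}$. The entries of $\mathcal B^{-1}$ do not increase when $\ell$ is increased.*

*(b) If each rate is changed by a factor in $[\Gamma^{-1},\Gamma]$, then each entry of $\mathcal B^{-1}$ changes by a factor in $[\Gamma^{-2m},\Gamma^{2m}]$. For $h\ge0$, the logarithm of any nonzero entry of $\mathcal B^{-1}h$ has derivative in $[-1,1]$ with respect to the logarithm of any one rate or entry of $h$.*

*(c) Let the rates of $\mathcal B(t)$ stay within a factor $\Gamma$ of those of $\mathcal B$. Let $z\ge0$ be absolutely continuous, with $\dot z\le-\mathcal B(t)z+h(t)$ and $h\ge0$. Then*
$$\int_0^{T}z\,dt\le\Gamma^{2m}\mathcal B^{-1}\Big(z(0)+\int_0^Th\,dt\Big).$$

*Proof.* By the all minors matrix tree theorem [5], $\det\mathcal B$ and the cofactors of $\mathcal B$ are sums over rooted spanning forests. They are thus polynomials in the rates with nonnegative coefficients, of degree at most one in each rate, and homogeneous of degree $m$ and $m-1$ respectively. The path condition makes the determinant positive. This gives invertibility, nonnegativity and (b).

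Part (a) follows from $\mathbf 1^{\rm tr}\mathcal B=\ell^{\rm tr}$ and the resolvent identity.

For (c), let $Z=\int_0^Tz\,dt$. Replace each rate out of index $j$ by its time average with weight $z_j$; if $Z_j=0$, use the rate of $\mathcal B$. This gives a constant compartmental matrix $\mathcal B'$ with rates within a factor $\Gamma$ of those of $\mathcal B$. Integration yields $\mathcal B'Z\le z(0)+\int_0^T h\,dt$, and (b) applies. ∎

### 6.2 Proof of Lemma 2(b) and (c)

Let $Q^\times$ be the off-diagonal part of $Q$. Put
$$\widehat B=B+\operatorname{diag}(q_{ii}\Psi_i),\qquad K=\operatorname{diag}(\Psi)\,Q^\times\widehat B^{-1}\ge0.$$
Then $M=(I-K)\widehat B$ and $\widehat B^{-1}\le B^{-1}$. We first show that, under (G), the spectral radius of $K$ is bounded away from $1$.

Set $s_i=\sqrt{q_{ii}}\,\Psi_i$, and number the intermediates so that $s_1\ge\dots\ge s_m$. Fix $i$, and let $\gamma$ be the $i$-th column of $\widehat B^{-1}$. By Lemma 5(a),
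$$\mu_i:=1-\sum_kK_{ki}=\sum_j(d_j+2q_{jj}\Psi_j)\gamma_j\ge\sum_js_j^2\gamma_j/\Psi_j.$$
By (G),
$$\sum_{k\ge i}K_{ki}\le m\kappa\sum_js_is_j\gamma_j/\Psi_j.$$
Let $\Gamma=2m^2\kappa$. In the sum over $j$, the terms with $s_j\ge s_i/\Gamma$ add up to at most $\Gamma\mu_i$. Each other term is at most $1/\Gamma$, because $\gamma_j\le\Psi_j/s_i^2$ by Lemma 2(a). Hence $\sum_{k\ge i}K_{ki}\le2m^3\kappa^2\mu_i+\frac12$, and therefore
$$\mu_i+\sum_{k<i}K_{ki}\ge c_0:=\frac{1}{2+4m^3\kappa^2}.$$

Read $K$ as a Markov chain that moves from $i$ to $k$ with probability $K_{ki}$ and is killed with probability $\mu_i$. In each move, with probability at least $c_0$, it is killed or passes to a smaller index. The column sums of $K^m$ are thus at most $1-c_0^m$.

It follows that the eigenvalues of $I-K$ have modulus between $c$ and $2$. By the Cayley–Hamilton theorem, $(I-K)^{-1}$ is a polynomial in $K$ of degree less than $m$, with coefficients bounded by $C$. Since $K\ge0$, we obtain
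$$M^{-1}\le C\,B^{-1}(I+K+\dots+K^{m-1}). \tag{9}$$

If $h\ge0$ and $B^{-1}h\le\Psi$, then $Kh\le p$. Likewise $B^{-1}p\le m\Psi$ gives $Kp\le mp$. So (9) yields $M^{-1}h\le CB^{-1}(h+p)\le C\Psi$, which is (b). Under (H) we have $K\Psi\le\Psi\circ Q^\times\Theta\le m^2\kappa\Psi$, and (9) yields (c). ∎

### 6.3 Proof of the pool test

Put $z=y/\Psi$, $R_0=1$ and $R_{k+1}=4\Gamma\kappa m^2R_k^2$. We show that all $m$ numbers $\max\{z_i,1/z_i\}$ are at most $R_m$.

Otherwise, some interval $(R,R']=(R_k,R_{k+1}]$ with $k<m$ contains none of these numbers. Let
$$S^+=\{i:z_i>R'\},\qquad S^-=\{i:1/z_i>R'\}.$$
These sets are not both empty, and all other $z_i$ lie in $[1/R,R]$. The argument below is symmetric under exchanging $y$ with $\Psi$ and $S^+$ with $S^-$, so we may assume $S^+\ne\emptyset$.

Since $\operatorname{in}_{S^+}(y)\le R\operatorname{in}_{S^+}(\Psi)$, the pool balances give
$$\operatorname{out}_{S^+}(y)\le\Gamma R\operatorname{out}_{S^+}(\Psi).$$
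Write $\operatorname{out}_{S^+}(\Psi)=G_1+G_2$, where $G_2=\sum_{i\in S^+,\,j\in S^-}q_{ij}\Psi_i\Psi_j$. On passing from $\Psi$ to $y$, each term of $G_1$ is multiplied by at least $R'/R\ge2\Gamma R$. Hence $G_1\le G_2$. In particular $G_2>0$ and $S^-\ne\emptyset$.

By (G), the numbers $P=\max_{i\in S^+}\sqrt{q_{ii}}\,y_i$ and $N=\max_{j\in S^-}\sqrt{q_{jj}}\,\Psi_j$ are positive, and
$$P^2\le\operatorname{out}_{S^+}(y)\le2\Gamma RG_2\le2\Gamma R\,\kappa m^2\frac{PN}{R'}\le\frac{PN}2.$$
Thus $P\le N/2$. By symmetry $N\le P/2$, a contradiction. ∎

## References

[1] M. Ali Al-Radhawi, D. Angeli, E. Sontag: On structural contraction of biological interaction networks. arXiv:2307.13678.

[2] S. W. Benson: The induction period in chain reactions. J. Chem. Phys. 20 (1952), 1605–1612.

[3] M. Bodenstein: Eine Theorie der photochemischen Reaktionsgeschwindigkeiten. Z. Phys. Chem. 85 (1913), 329–397.

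[4] J. R. Bowen, A. Acrivos, A. K. Oppenheim: Singular perturbation refinement to quasi-steady state approximation in chemical kinetics. Chem. Eng. Sci. 18 (1963), 177–188.

[5] S. Chaiken: A combinatorial proof of the all minors matrix tree theorem. SIAM J. Algebraic Discrete Methods 3 (1982), 319–329.

[6] A. Duvall, M. Ali Al-Radhawi, D. D. Jatkar, E. Sontag: Interplay between contractivity and monotonicity for reaction networks. arXiv:2404.18734.

[7] J. Eilertsen, S. Schnell, S. Walcher: Rigorous estimates for the quasi-steady state approximation of the Michaelis–Menten reaction mechanism at low enzyme concentrations. arXiv:2305.12602.

[8] E. Feliu, C. Lax, S. Walcher, C. Wiuf: Quasi-steady state and singular perturbation reduction for reaction networks with non-interacting species. arXiv:1908.11270.

[9] H. Fischer: The persistent radical effect: a principle for selective radical reactions and living radical polymerizations. Chem. Rev. 101 (2001), 3581–3610.

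[10] D. A. Frank-Kamenetskii: Conditions for the applicability of the Bodenstein method in chemical kinetics (in Russian). Zh. Fiz. Khim. 14 (1940).

[11] A. Goeke, S. Walcher, E. Zerz: Determining "small parameters" for quasi-steady state. J. Differential Equations 259 (2015), 1149–1180.

[12] A. Goeke, S. Walcher, E. Zerz: Classical quasi-steady state reduction – A mathematical characterization. Physica D 345 (2017), 11–26. (A sequel to [11].)

[13] A. N. Gorban, O. Radulescu, A. Y. Zinovyev: Asymptotology of chemical reaction networks. Chem. Eng. Sci. 65 (2010), 2310–2324.

[14] C. Pantea, A. Gupta, J. B. Rawlings, G. Craciun: The QSSA in chemical kinetics: as taught and as practiced. In: Discrete and Topological Models in Molecular Biology, Springer (2014), 419–442.

[15] O. Radulescu, S. Vakulenko, D. Grigoriev: Model reduction of biochemical reactions networks by tropical analysis methods. arXiv:1503.01414.

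[16] F. O. Rice, K. F. Herzfeld: The thermal decomposition of organic compounds from the standpoint of free radicals. VI. J. Am. Chem. Soc. 56 (1934), 284–289.

[17] Yu. S. Sayasov, A. B. Vasil'eva: Justification and conditions of applicability of the Semenov–Bodenstein method of quasi-stationary concentrations (in Russian). Zh. Fiz. Khim. 29 (1955).

[18] T. Turányi, A. S. Tomlin, M. J. Pilling: On the error of the quasi-steady-state approximation. J. Phys. Chem. 97 (1993), 163–172.

[19] V. M. Vasil'ev, A. I. Vol'pert, S. I. Khudyaev: A method of quasi-stationary concentrations for the equations of chemical kinetics. USSR Comput. Math. Math. Phys. 13 (1973).
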